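\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The Kapustin--Witten Higgs field at infinity]{The Kapustin--Witten Higgs field at infinity: an elementary proof of a theorem of Nagy and Oliveira}
\author{Claude}
\date{Autonomous unpublished manuscript}

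\begin{document}

\begin{abstract}
Nagy and Oliveira showed that, for a finite energy solution to the Kapustin--Witten equations on an ALE or ALF gravitational instanton, the norm of the Higgs field has a limit at infinity. We give a short proof, for every compact structure group, that needs neither a Green's function nor $\epsilon$-regularity. It uses the Sobolev--Poincar\'e inequality on one compact annulus and two applications of a maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Let $(M,g)$ be a connected, oriented Riemannian 4-manifold, $\rG$ a compact Lie group with an invariant inner product on its Lie algebra, and $P \to M$ a principal $\rG$-bundle with adjoint bundle $\g_P$. Consider a smooth connection $\nabla$ on $P$ and a smooth $\g_P$-valued 1-form $\Phi$, the \emph{Higgs field}. For $\theta \in \rl$, the \emph{$\theta$-Kapustin--Witten equations} of \cite{KW07} are
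\begin{subequations}\label{eq:KW}
\begin{align}
\cos(\theta) \left( F_\nabla - \tfrac12 [\Phi\wedge\Phi] \right)^- - \sin(\theta)\, \rd_\nabla^- \Phi &= 0, \label{eq:KW1}\\
\sin(\theta) \left( F_\nabla - \tfrac12 [\Phi\wedge\Phi] \right)^+ + \cos(\theta)\, \rd_\nabla^+ \Phi &= 0, \label{eq:KW2}\\
\rd_\nabla^* \Phi &= 0. \label{eq:KW3}
\end{align}
\end{subequations}
A solution has \emph{finite energy} if $F_\nabla$, $\nabla\Phi$, and $[\Phi\wedge\Phi]$ are square integrable. The geometry behind these equations is explained in \cite{GU12}. We work on the class of manifolds considered in \cite{NO21}.

\begin{definition}[ALE and ALF gravitational instantons]\label{def:ALX}
Let $k \in \{0,1\}$, and let $\pi : Y \to B$ be a $\mathbb{T}^k$-fibration over a closed Riemannian manifold $(B,g_B)$ of dimension $3-k$. If $k=0$, put $g_{\mathbb{T}^0} = 0$. If $k=1$, fix a connection on $Y$ and let $g_{\mathbb{T}^1}$ be the associated fiber metric. Locally, $g_{\mathbb{T}^1} = (\rd t + \alpha)^2$, where $t \in \rl/\ell\mathbb{Z}$ and $\alpha$ is a 1-form on the base. The model metric on $Y \times (R_0,\infty)$ is
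\[
g_0 = \rd r^2 + g_{\mathbb{T}^k} + r^2 \pi^* g_B.
\]
A complete, Ricci-flat $(M,g)$ is an \emph{ALE} ($k=0$) or \emph{ALF} ($k=1$) \emph{gravitational instanton} if the complement of a compact set can be identified with $Y \times (R_0,\infty)$ so that, for $j = 0,1,2$, we have $r^j |(\nabla^{\mathrm{LC}})^j (g-g_0)| \to 0$ uniformly at infinity.
\end{definition}

As usual, $M$ is taken to have one end, so $Y$ and $B$ are connected.\footnote{This is no restriction. By \cite{CG71}, a complete Ricci-flat manifold with more than one end is the product of a line and a compact manifold. It then has linear volume growth, which the model does not.} We fix $x_0 \in M$, and write $B_R$ for the geodesic ball of radius $R$ about $x_0$, $S_R$ for its boundary, and $M_R$ for its complement.

\subsection*{Main results}

The purpose of this paper is to give a simpler proof of the following result, which is \cite[Main Theorem~1]{NO21}.

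\begin{Mtheorem}[Nagy--Oliveira]\label{thm:main}
Suppose that $(M,g)$ is an ALE or ALF gravitational instanton, that $2\theta \not\equiv 0 \pmod \pi$, and that $(\nabla,\Phi)$ solves \eqref{eq:KW} and has finite energy. Then, for some constant $c \geqslant 0$, we have $|\Phi| \leqslant c$ on $M$ and
\begin{equation}\label{eq:limits}
\lim_{R\to\infty} \inf_{S_R} |\Phi| = \lim_{R\to\infty} \sup_{S_R} |\Phi| = \lim_{R\to\infty} \sup_{M_R} |\Phi| = c.
\end{equation}
In particular, $\Phi$ vanishes identically if $c=0$.
\end{Mtheorem}

Of the finite energy hypothesis, we only use that $\nabla\Phi \in L^2$. For $\rG = \mathrm{SU}(2)$, this theorem is what allows the growth dichotomy of Taubes \cite{T17}, and its extension by Bleher \cite{B23}, to be applied to finite energy solutions.

The proof in \cite{NO21} is modeled on \cite[Theorem~IV.10.3]{JT80}. It first bounds the full energy density by an $\epsilon$-regularity argument. It then adds a Green's potential to $|\Phi|^2$ to obtain a harmonic function, and controls the potential by the estimates of Li and Yau \cite{LY86}. A H\"older--Sobolev inequality, derived from volume comparison, shows that the harmonic function grows sublinearly, so it is constant by \cite{CY75}. Later versions of this method, for monopoles, are due to Fadel, Nagy, and Oliveira \cite{FNO20} and to Fadel \cite{F21}. They bring in the Liouville property for nonnegative harmonic functions, which makes the growth estimate unnecessary, but they retain the Green's function bounds and a preliminary regularity estimate for $\nabla\Phi$.

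Our proof uses none of these tools, because it bounds $\Phi$ before its derivative. The constant $c$ is found from $\rd|\Phi| \in L^2$ alone, and a maximum principle gives $|\Phi| \leqslant c$. The main observation is that, for a suitable constant $K$, the function
\[
|\nabla\Phi| - 1 - K\left(c^2 - |\Phi|^2\right)
\]
is then subharmonic wherever it is positive. By the same maximum principle it is never positive. Thus $|\Phi|$ is Lipschitz, and \eqref{eq:limits} follows.

Several ingredients have earlier sources. Finding $c$ by a Sobolev inequality is the method used for monopoles in dimension three by Groisser \cite{G84} and Fadel \cite[Theorem~1.1]{F21}. The maximum principle is a form of Yau's $L^2$ Liouville theorem \cite{Y76}. Adding a multiple of $|\Phi|^2$ to a gradient term is Bernstein's classical device, and the resulting bound resembles those for vortices in \cite[Chapter~III]{JT80}. That a bound on $\Phi$ controls the derivatives of a solution locally was shown by Gagliardo and Uhlenbeck \cite[Section~4]{GU12}, using Coulomb gauges; see also Taubes \cite[Proposition~2.1]{T18}, where a Green's function is used. We do not rely on any of these results, and prove what we need below.

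\subsection*{Organization of the paper}

Section~\ref{sec:second} derives the second order equations from the Bianchi identity, and Section~\ref{sec:ineq} turns them into scalar inequalities. Section~\ref{sec:geometry} contains two lemmas about functions on $M$. Main Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{The second order equations}\label{sec:second}

In this section and the next, $(M,g)$ is Ricci-flat and $(\nabla,\Phi)$ solves \eqref{eq:KW} with $2\theta \not\equiv 0 \pmod \pi$. The letter $C$ denotes constants that depend only on $\theta$ and on $\rG$ with its inner product. The indices $a,b$ refer to an orthonormal frame and are summed when repeated.

The following formulas are known; see \cite{GU12,NO21}. As in \cite{GU12}, we pass through the complex Yang--Mills equation.

\begin{lemma}\label{lem:second}
We have
\begin{subequations}
\begin{align}
|F_\nabla| &\leqslant C \left( |\nabla\Phi| + |\Phi|^2 \right), \label{eq:F}\\
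\nabla_a F_{ab} &= [\Phi_a, \nabla_b \Phi_a], \label{eq:divF}\\
(\nabla^*\nabla\Phi)_b &= [\Phi_a,[\Phi_a,\Phi_b]]. \label{eq:LapPhi}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Since $\sin(\theta)$ and $\cos(\theta)$ are nonzero, \eqref{eq:KW1} and \eqref{eq:KW2} can be solved for $F_\nabla^-$ and $F_\nabla^+$. This gives \eqref{eq:F}.

The curvature $\cF$ of $\nabla + i\Phi$ has components
\[
\cF_{ab} = F_{ab} - [\Phi_a,\Phi_b] + i (\nabla_a\Phi_b - \nabla_b\Phi_a),
\]
and $\overline{\cF}$ is the curvature of $\nabla - i\Phi$. By \eqref{eq:KW1} and \eqref{eq:KW2}, the real part of $e^{i\theta}\cF$ is self-dual and its imaginary part is anti-self-dual. That is, $\ast\cF = e^{-2i\theta}\overline{\cF}$, with $\ast$ complex linear. The Bianchi identity for $\nabla - i\Phi$ therefore gives $\rd_{\nabla - i\Phi} \ast \cF = 0$, or
\begin{equation}\label{eq:cYM}
\nabla_a \cF_{ab} = i [\Phi_a, \cF_{ab}].
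\end{equation}
By \eqref{eq:KW3} we have $\nabla_a\Phi_a = 0$. Since $g$ is Ricci-flat, it follows that $\nabla_a\nabla_b\Phi_a = [F_{ab},\Phi_a]$. Hence the real and imaginary parts of \eqref{eq:cYM} read
\begin{align*}
\nabla_a F_{ab} - [\Phi_a,\nabla_a\Phi_b] &= -[\Phi_a, \nabla_a\Phi_b - \nabla_b\Phi_a],\\
\nabla_a\nabla_a\Phi_b - [F_{ab},\Phi_a] &= [\Phi_a, F_{ab} - [\Phi_a,\Phi_b]].
\end{align*}
After one cancellation in each line, these are \eqref{eq:divF} and \eqref{eq:LapPhi}.
\end{proof}

\section{The differential inequalities for the Higgs field}\label{sec:ineq}

Our convention is $\Delta = \rd^*\rd$, so a function $v$ is subharmonic if $\Delta v \leqslant 0$. Let $\Rm$ be the Riemann curvature tensor of $g$.

\begin{proposition}\label{prop:ineq}
The Higgs field satisfies
\begin{subequations}
\begin{align}
\Delta |\Phi|^2 &\leqslant -2 |\nabla\Phi|^2 && \text{on } M, \label{eq:I1}\\
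\Delta |\Phi| &\leqslant 0 && \text{where } \Phi \neq 0, \label{eq:I2}\\
\Delta |\nabla\Phi| &\leqslant C \left( |\Rm| + |\Phi|^2 + |\nabla\Phi| \right) |\nabla\Phi| && \text{where } \nabla\Phi \neq 0. \label{eq:I3}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Any section $s$ of a bundle with a metric connection obeys
\begin{equation}\label{eq:Kato}
\tfrac12 \Delta |s|^2 = \langle \nabla^*\nabla s, s\rangle - |\nabla s|^2, \qquad \text{and} \qquad |s|\, \Delta |s| \leqslant \langle \nabla^*\nabla s, s\rangle \ \text{ where } s \neq 0.
\end{equation}
The second formula follows from the first and Kato's inequality $|\rd|s|| \leqslant |\nabla s|$. By \eqref{eq:LapPhi}, we have $\langle \nabla^*\nabla\Phi,\Phi\rangle = -\sum_{a,b} |[\Phi_a,\Phi_b]|^2 \leqslant 0$, so the case $s = \Phi$ gives \eqref{eq:I1} and \eqref{eq:I2}.

Let $\Omega = \Rm \otimes 1 + 1 \otimes \mathrm{ad}(F_\nabla)$ be the curvature of $T^*M \otimes \g_P$. Commuting derivatives twice, and using that $g$ is Ricci-flat, we find
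\[
\nabla_a\nabla_a\nabla_b\Phi = \nabla_b\nabla_a\nabla_a\Phi + 2\,\Omega_{ab}\nabla_a\Phi + (\nabla_a\Omega_{ab})\Phi.
\]
The first term on the right is bounded by $C|\Phi|^2|\nabla\Phi|$, by \eqref{eq:LapPhi}. So is the third, by \eqref{eq:divF} and because the contracted Bianchi identity makes $\Rm$ divergence free. Applying \eqref{eq:F} to the second term, we conclude that
\[
|\nabla^*\nabla(\nabla\Phi)| \leqslant C \left( |\Rm| + |\Phi|^2 + |\nabla\Phi| \right) |\nabla\Phi|.
\]
Now \eqref{eq:Kato} with $s = \nabla\Phi$ gives \eqref{eq:I3}.
\end{proof}

\section{On functions on ALE and ALF gravitational instantons}\label{sec:geometry}

From now on $(M,g)$ is as in Definition~\ref{def:ALX}. After increasing $R_0$, we may assume that $\frac12 g_0 \leqslant g \leqslant 2g_0$ on the end $E = Y \times [R_0,\infty)$. The definition gives
\begin{equation}\label{eq:geometry}
\Vol(M) = \infty, \qquad \inf_{x \in M} \Vol(B_\delta(x)) > 0 \ \text{ for each } \delta > 0, \qquad \sup_M |\Rm| < \infty.
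\end{equation}
Indeed, the volume element of $g_0$ is $r^{3-k}\,\rd r$ times a fixed measure on $Y$. For small $\delta$, a $\delta$-ball in the model contains a coordinate box with sides comparable to $\delta$ in the radial and fiber directions, and to $\delta/r$ in the base directions. This proves the first two claims. For the third, consider the local $g_0$-orthonormal frames made of $\partial_r$, of $\partial_t$ if $k=1$, and of $r^{-1}$ times the horizontal lift of an orthonormal frame of $B$. Their structure functions are bounded together with their derivatives, so $g_0$ has bounded curvature. So does $g$, which is $C^2$-close to $g_0$ at infinity.

We use one standard inequality, that of Sobolev and Poincar\'e. If $A$ is a compact, connected Riemannian manifold with smooth boundary, of dimension $n \geqslant 3$, and $f_A$ is the mean of a Lipschitz function $f$ on $A$, then
\begin{equation}\label{eq:SP}
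\|f - f_A\|_{L^p(A)} \leqslant C_A \|\rd f\|_{L^2(A)}, \qquad p = \tfrac{2n}{n-2}.
\end{equation}
The two sides scale in the same way, so $C_A$ is unchanged when the metric is multiplied by a constant. Below, $v_+ = \max(v,0)$.

\begin{lemma}[The value at infinity]\label{lem:value}
Let $u \geqslant 0$ be a locally Lipschitz function on $M$ with $\rd u \in L^2(M)$. Then there is a constant $c \geqslant 0$ such that $(|u-c| - \epsilon)_+ \in L^2(M)$ for every $\epsilon > 0$.
\end{lemma}

\begin{proof}
It suffices to work on $E$, with the metric $g_0$. Let $N = B \times [R_0,\infty)$ carry the cone metric $\rd r^2 + r^2 g_B$. Its dimension is $n = 4-k \geqslant 3$, and we take $p$ as in \eqref{eq:SP}. Let $f$ be the average of $u$ over the fibers of $E \to N$. Then
\[
u - f \in L^2(E) \qquad \text{and} \qquad \rd f \in L^2(N).
\]
For $k=0$ this is trivial, since $f = u$. For $k=1$, the first claim is Wirtinger's inequality on circles of length $\ell$. The second holds because $\rd f(X)$ is the fiber average of $\rd u(X - \alpha(X)\partial_t)$, and the lift $X - \alpha(X)\partial_t$ has the same length as $X$.

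For $j \geqslant 0$, let $A_j = B \times [2^j R_0, 2^{j+2} R_0]$, let $c_j \geqslant 0$ be the mean of $f$ on $A_j$, and put $e_j = \|\rd f\|_{L^2(A_j)}$. The sequence $(e_j)$ is square summable. Each $A_j$ is a rescaled copy of $A_0$, so \eqref{eq:SP} gives
\[
\|f - c_j\|_{L^p(A_j)} \lesssim e_j,
\]
where $\lesssim$ allows a factor independent of $j$. Put $\lambda = 2^{n/p} > 1$. Both $\Vol(A_j)^{1/p}$ and $\Vol(A_j \cap A_{j+1})^{1/p}$ are constant multiples of $\lambda^j$. Comparing two consecutive estimates on $A_j \cap A_{j+1}$, we get $\lambda^j |c_j - c_{j+1}| \lesssim e_j + e_{j+1}$. Hence $c_j$ converges to some $c \geqslant 0$, and
\[
\|f - c\|_{L^p(A_j)} \lesssim e_j + \lambda^j |c_j - c| \lesssim \sum_{m \geqslant 0} \lambda^{-m} e_{j+m}.
\]
By Minkowski's inequality the right side is square summable in $j$. As $p > 2$, its $p$-th powers are summable too, so $f - c \in L^p(N)$. The lemma now follows from the pointwise bound
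\[
(|u-c| - \epsilon)_+ \leqslant |u-f| + (|f-c| - \epsilon)_+ \leqslant |u-f| + \epsilon^{1-p/2} |f-c|^{p/2}. \qedhere
\]
\end{proof}

The second lemma is a version of a theorem of Yau \cite{Y76}, with its usual proof.

\begin{lemma}[The $L^2$ maximum principle]\label{lem:max}
Let $v$ be a locally Lipschitz function on $M$ that is smooth and subharmonic on $\{v > 0\}$. If $v_+ \in L^2(M)$, then $v \leqslant 0$.
\end{lemma}

\begin{proof}
Let $\delta > 0$ and $f = (v - \delta)_+$. Then $f \in L^2(M)$, and its support lies in $\{v>0\}$. Choose a compactly supported Lipschitz function $\chi$ with $\chi = 1$ on $B_R$ and $|\rd\chi| \leqslant 1/R$. Integration by parts gives
\[
0 \geqslant \int_M \chi^2 f\, \Delta v = \int_M \langle \rd(\chi^2 f), \rd f\rangle = \int_M |\rd(\chi f)|^2 - \int_M f^2 |\rd\chi|^2.
\]
Thus $\|\rd f\|_{L^2(B_R)} \leqslant R^{-1}\|f\|_{L^2(M)}$ for every $R$, and $f$ is constant. Since $M$ has infinite volume, $f = 0$. As $\delta$ was arbitrary, $v \leqslant 0$.
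\end{proof}

\section{The proof of Main Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
By Kato's inequality, $\rd|\Phi| \in L^2(M)$. Let $c \geqslant 0$ be the constant that Lemma~\ref{lem:value} assigns to $u = |\Phi|$.

\smallskip
\emph{Step 1: $|\Phi| \leqslant c$.} Let $\epsilon > 0$. The function $|\Phi| - c - \epsilon$ has positive part in $L^2(M)$, by the choice of $c$. Where it is positive, it is smooth and subharmonic by \eqref{eq:I2}. So Lemma~\ref{lem:max} gives $|\Phi| \leqslant c + \epsilon$, and we let $\epsilon \to 0$.

\smallskip
\emph{Step 2: $\nabla\Phi$ is bounded.} Since $\Phi$ and $\Rm$ are bounded, \eqref{eq:I3} provides a constant $K > 0$ such that
\begin{equation}\label{eq:K}
\Delta|\nabla\Phi| \leqslant 2K |\nabla\Phi|^2 \qquad \text{where } |\nabla\Phi| > 1.
\end{equation}
Put
\[
v = |\nabla\Phi| - 1 - K\left(c^2 - |\Phi|^2\right).
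\]
Step 1 shows that $v \leqslant |\nabla\Phi| - 1$. Hence $v_+ \in L^2(M)$, and $|\nabla\Phi| > 1$ on $\{v > 0\}$. On this set $v$ is smooth, and \eqref{eq:K} and \eqref{eq:I1} give
\[
\Delta v = \Delta|\nabla\Phi| + K\Delta|\Phi|^2 \leqslant 2K|\nabla\Phi|^2 - 2K|\nabla\Phi|^2 = 0.
\]
By Lemma~\ref{lem:max}, $v \leqslant 0$. In particular, $|\nabla\Phi| \leqslant L \coloneqq 1 + Kc^2$.

\smallskip
\emph{Step 3: $|\Phi| \to c$.} Let $\epsilon > 0$ and $f = (c - |\Phi| - \epsilon)_+$. This function lies in $L^2(M)$ by the choice of $c$, and it is $L$-Lipschitz by Step 2. If $f(x) \geqslant 2\epsilon$, then $f \geqslant \epsilon$ on $B_{\epsilon/L}(x)$. By \eqref{eq:geometry}, the integral of $f^2$ over this ball then has a positive lower bound independent of $x$. As $\int_{M_R} f^2 \to 0$, this cannot happen when $x$ is far from $x_0$. Therefore
\[
c - 3\epsilon < |\Phi| \leqslant c
\]
outside a compact set, which proves \eqref{eq:limits}. If $c = 0$, then $\Phi = 0$ by Step 1.
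\end{proof}

\begin{remark}
In Step 2 the threshold $1$ can be replaced by any $\epsilon > 0$, at the price of changing $K$. This gives $|\nabla\Phi| \leqslant \epsilon + K_\epsilon (c^2 - |\Phi|^2)$, so $\nabla\Phi$ tends to zero uniformly at infinity. In \cite{NO21} this decay is established before the theorem, while here it is a consequence.
\end{remark}

\begin{remark}
Nagy and Oliveira also remark that their argument applies to finite energy solutions of the second order equations \eqref{eq:divF} and \eqref{eq:LapPhi} alone. Step 1 uses only \eqref{eq:LapPhi}, so the bound $|\Phi| \leqslant c$ holds in that generality. Step 2 uses the first order equations through \eqref{eq:F}, and we do not give a new proof of \eqref{eq:limits} for that larger class.
\end{remark}

\end{document}
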